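\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{propositionC}{Proposition C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[Linearity of high-dimensional graph manifold groups]
{The linearity problem for high-dimensional graph manifolds}
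\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that in every dimension $n\ge5$ there is a closed graph manifold,
in the sense of Frigerio, Lafont and Sisto, whose fundamental group is
residually finite but not linear. In the other direction, the fundamental
group is linear if the manifold is irreducible or four-dimensional, provided
that its hyperbolic bases have virtually compact special fundamental groups.
The proof also shows that every extension of a virtually compact special
group by $\Z^k$ is linear over $\Z$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

High-dimensional graph manifolds are built by gluing products of cusped
hyperbolic manifolds and tori. R.~Frigerio, J.-F.~Lafont and A.~Sisto asked
whether their fundamental groups are linear, and whether irreducibility makes
a difference \cite[Section~12.1]{FLS}. We answer the first question in the
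negative. For irreducible graph manifolds we prove linearity whenever the
hyperbolic factors have virtually compact special fundamental groups.

The positive result rests on a cohomological fact. Every cohomology class of
positive degree of a virtually compact special group vanishes once its
finite-dimensional coefficient module is suitably enlarged. This removes the
obstruction to prescribing representations on the cusps of a hyperbolic
manifold. The resulting representations are then added to the holonomy
representations until the restrictions to every gluing torus match.

Let us fix the terminology of \cite{FLS}. A \emph{base} is a complete
noncompact hyperbolic manifold of finite volume and dimension at least three,
with toric cusps, truncated along horospherical tori. A \emph{piece} is the
product of a base and a torus, called the \emph{fiber}. A \emph{graph
manifold} is a connected manifold obtained from finitely many $n$-dimensional
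pieces by gluing some boundary tori in pairs, by affine diffeomorphisms. The
glued tori are the \emph{walls}.

The fundamental group of a wall contains the fiber subgroups of the two
adjacent pieces. The wall is \emph{transverse} if these intersect trivially,
and \emph{parallel} if they are equal and nontrivial. The manifold is
\emph{irreducible} if all walls are transverse. A \emph{block} is a maximal
collection of pieces connected through parallel walls. Transporting the fiber
subgroup around closed paths through these walls gives the \emph{holonomy
group} of the block. We call a graph manifold \emph{almost irreducible} if
every wall is transverse or parallel and every block has finite holonomy
group. Irreducible graph manifolds have this property. So do all graph
manifolds of dimension at most four, since their fiber subgroups are direct
summands of rank at most one.

\medskip

We prove two theorems about these manifolds.

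\begin{theoremA}
For every $n\ge5$ there is a closed graph manifold of dimension $n$, with
three-dimensional bases, whose fundamental group is residually finite but has
no faithful finite-dimensional representation over any field.
\end{theoremA}

\begin{theoremB}
Let $M$ be an almost irreducible graph manifold whose bases have virtually
compact special fundamental groups. Then $\pi_1(M)$ embeds in $\GL_d(\R)$ for
some $d$. The same holds if hyperbolic surfaces are also allowed as bases.
\end{theoremB}

A group is \emph{virtually compact special} if some subgroup of finite index
is the fundamental group of a compact special cube complex \cite{HW}. The
hypothesis of Theorem~B is automatic for bases of dimension two or three; see
\cite{WiseBook} and \cite[Theorem~A]{GM}. It also holds for bases commensurable
with right-angled reflection orbifolds. Among graph manifolds with virtually
compact special bases, five is therefore the smallest dimension in which
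linearity fails. We do not know how to remove the hypothesis for general bases
of dimension at least four.

To prove Theorem~B, we represent the fundamental groups of the pieces so that
the two restrictions to each wall are isomorphic. The natural representation
of a base of dimension $k$ is its holonomy representation on $\R^{k,1}$. Its
restriction to a cusp remembers the conformal shape of the cusp, which an
affine gluing need not respect. We therefore construct auxiliary
representations in a virtually unipotent group $L$, in which all walls map to
a central subgroup $U$ by prescribed homomorphisms. Every unipotent $U$-module
$E$ turns out to satisfy
\begin{equation}\label{eq:intro-match}
 E^{a}\oplus X|_U\cong Y|_U
\end{equation}
for some $a\ge1$ and some representations $X,Y$ of $L$. Take $E$ to be the
cusp restriction of the holonomy representation. Adding $X$ on one side of the
wall and using $Y$ on the other then makes the restrictions agree.

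The obstruction to the auxiliary representations is a class of degree two on a
Dehn filling of the base. The next statement disposes of it. A representation
is \emph{virtually unipotent} if a subgroup of finite index acts unipotently.

\begin{propositionC}
Let $G$ be virtually compact special. Let $\cC(G)$ be one of the following
classes of finite-dimensional representations of $G$ over $\Q$: all of them,
those preserving a lattice, or the virtually unipotent ones. For every
$V\in\cC(G)$, every $k\ge1$ and every $c\in H^k(G;V)$, there is an embedding
$V\hookrightarrow V'$ with $V'\in\cC(G)$ such that $c$ maps to zero in
$H^k(G;V')$.
\end{propositionC}

It has a consequence that does not involve graph manifolds.

\begin{corollaryD}
Let $1\to\Z^k\to E\to G\to1$ be an extension in which $G$ is virtually compact
special. Then $E$ embeds in a semidirect product $\Z^l\rtimes G$, and $E$ is
linear over $\Z$.
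\end{corollaryD}

For example, every torus bundle over a hyperbolic $3$-manifold of finite
volume has $\Z$-linear fundamental group.

\medskip

The closest earlier work is the recent proof, by D.~T. Wise \cite{Wise26} and
independently by X.~Wu and S.~Ye \cite{WY}, that the groups of classical graph
$3$-manifolds are linear. There the pieces are products of surfaces and
circles. Wise prescribes the boundary values of a Heisenberg representation by
using a handle of the surface, and our auxiliary representations replace this
device for bases of arbitrary dimension. Both papers obtain faithfulness from
a polynomial deformation of the gluing matrices. This method goes back to
P.~B. Shalen \cite{Shalen}; see also S.~Douba and K.~Tsouvalas \cite{DT}. Our
final step, in Section~\ref{sec:shear}, is Wise's version of it with extra
variables. In higher dimensions, L.~F. Di~Cerbo and M.~Hull used virtual
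specialness to prove residual finiteness for a class of graph manifolds with
trivial fibers \cite{DH}.

Matching restrictions up to isomorphism, after enlarging the representations,
is also the method of G.~M. Bergman \cite{Bergman} and A.~Thom \cite{Thom} for
amalgams of compact groups. For the first of its three classes, Proposition~C
is the criterion for algebraic goodness of L.~Katzarkov, T.~Pantev and
B.~To\"en \cite[Section~4.3]{KPT}. Its analogue for finite modules is due to
K.~Lorensen \cite{Lorensen} for right-angled Artin groups and to K.~Schreve
\cite{Schreve} for virtually compact special groups, and we follow their
pattern of induction. Residually finite nonlinear amalgams of other kinds
appear in \cite{Wehrfritz,DT}. Distorted walls, which also occur in the
examples of Theorem~A, were used in \cite{FLS} to rule out locally
$\mathrm{CAT}(0)$ metrics.

\medskip

Section~\ref{sec:good} proves Proposition~C and Corollary~D.
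Section~\ref{sec:central} constructs the auxiliary representations on a finite
cover. Section~\ref{sec:matching} establishes \eqref{eq:intro-match} and
deduces Theorem~B. Section~\ref{sec:nonlinear} proves Theorem~A and lists the
questions that remain.

\section{Killing cohomology classes}\label{sec:good}

\subsection{Matrix coefficients}

All groups in this section are finitely generated. Fix one of the three
classes $\cC$ in Proposition~C. It contains the trivial representation. It is
closed under submodules, quotients, duals, tensor products, pullback along
homomorphisms, and induction from subgroups of finite index. It is also closed
under extensions. For the second class this holds because the off-diagonal
blocks of finitely many generators and their inverses have a common
denominator.

Let $R(G)$ be the algebra of functions $g\mapsto\lambda(gx)$ on $G$, where
$x\in V\in\cC(G)$ and $\lambda\in V^*$. The group acts by right translation,
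and every finitely generated submodule of $R(G)$ belongs to $\cC(G)$.
Evaluation at the identity gives a natural isomorphism
\begin{equation}\label{eq:injective}
 \Hom_G(V,R(G))\cong V^*\qquad(V\in\cC(G)).
\end{equation}
In particular, $V$ embeds in $R(G)^{\dim V}$.

\begin{lemma}\label{lem:retract}
If $H\le G$ is a retract, then $R(G)$ is a direct sum of copies of $R(H)$ as
an $H$-module.
\end{lemma}

\begin{proof}
Let $r:G\to H$ be a retraction. The map
\[
 R(G)^H\otimes R(H)\longrightarrow R(G),\qquad
 f\otimes h\longmapsto f\cdot(h\circ r),
\]
is $H$-equivariant. It is injective because multiplication
$(\ker r)\times H\to G$ is bijective, and the two factors depend only on the
first and the second coordinate respectively. For surjectivity, choose a basis
$(x_i)$ of $V\in\cC(G)$ and write
\[
 \lambda(gx)=\sum_i\lambda\bigl(g\,r(g)^{-1}x_i\bigr)\,x_i^*\bigl(r(g)x\bigr).
\]
The first factor in each term is a matrix coefficient of $V\otimes r^*V^*$,
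and it is invariant under right translation by $H$.
\end{proof}

\subsection{Right-angled Artin groups and their virtual retracts}

\begin{lemma}\label{lem:raag}
If $A$ is a finitely generated right-angled Artin group, then $H^k(A;R(A))=0$
for all $k\ge1$.
\end{lemma}

\begin{proof}
Let first $k=1$. A cocycle takes its values in a finitely generated submodule
$V\subset R(A)$. It defines an extension $V\hookrightarrow\widetilde V\to\Q$
in $\cC(A)$, and it is a coboundary in $\widetilde V$. By
\eqref{eq:injective}, the inclusion of $V$ in $R(A)$ extends to
$\widetilde V$. So the cocycle is a coboundary in $R(A)$.

For $k\ge2$ we use induction on the number of standard generators. Choose one
of them, $s$. Let $A_1$ be generated by the other standard generators, and
$A_2$ by those among them that commute with $s$. Both are right-angled Artin
groups with fewer generators, and both are retracts of $A$. They have finite
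classifying spaces, so their cohomology commutes with direct sums. By
Lemma~\ref{lem:retract} and induction, $H^j(A_i;R(A))=0$ for $j\ge1$. Since
$A$ is an HNN extension of $A_1$ over $A_2$, there is an exact sequence
\[
 H^{k-1}(A_2;R(A))\longrightarrow H^k(A;R(A))\longrightarrow H^k(A_1;R(A)),
\]
and its outer terms vanish.
\end{proof}

By Haglund and Wise \cite{HW}, a virtually compact special group has a
subgroup of finite index that is a retract of a finite-index subgroup of a
finitely generated right-angled Artin group. In particular it is linear over
$\Z$, hence residually finite.

\begin{proof}[Proof of Proposition C]
Call a group \emph{good} if it satisfies the conclusion. Let $A$ be a finitely
generated right-angled Artin group. Embed $V$ in $R(A)^{\dim V}$, where the
class $c$ vanishes by Lemma~\ref{lem:raag}. The cohomology of $A$ commutes
with directed unions, so $c$ already vanishes in a finitely generated
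submodule containing $V$. Thus $A$ is good. It remains to check three
permanence properties.

Suppose that $G$ is good and $H\le G$ has finite index. Let $V\in\cC(H)$ and
$c\in H^k(H;V)$. Let $I$ be the coinduced module, which is also the induced
module, and let $p:I\to V$ be the canonical $H$-equivariant surjection. By
Shapiro's lemma, $c=p_*(\tilde c|_H)$ for some $\tilde c\in H^k(G;I)$. If
$I\hookrightarrow I'$ kills $\tilde c$, then the embedding of $H$-modules
$V=I/\ker p\hookrightarrow I'/\ker p$ kills $c$. So $H$ is good.

Suppose that $G$ is good and $r:G\to H$ is a retraction. An embedding of
$r^*V$ that kills $r^*c$ restricts to an embedding of $H$-modules that kills
$c$. So $H$ is good.

Finally, suppose that $H\le G$ has finite index and is good. Let
$c\in H^k(G;V)$, and let $V|_H\hookrightarrow V''$ kill $c|_H$. The adjoint
map from $V$ to the module coinduced from $V''$ is injective, and it kills $c$
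by Shapiro's lemma. So $G$ is good.
\end{proof}

\begin{proof}[Proof of Corollary D]
Apply Proposition~C, for modules preserving a lattice, to the image of the
extension class in $H^2(G;\Q^k)$. The pushout of the extension along
$\Z^k\hookrightarrow V'$ splits, so $E$ embeds in $V'\rtimes G$. Since $E$ is
finitely generated, it lies in $\Lambda\rtimes G$ for some invariant lattice
$\Lambda\subset V'$. This group embeds in
$(\Lambda\rtimes\GL(\Lambda))\times G$, which is linear over $\Z$.
\end{proof}

\section{Representations that are central on the walls}\label{sec:central}

Write $\pi_1(M)$ as the fundamental group of a graph of groups over a finite
graph $\Delta$. A vertex $v$ corresponds to a piece with base $N_v$, and its
group is
\[
 G_v=\Gamma_v\times F_v,\qquad \Gamma_v=\pi_1(N_v),
\]
where $F_v$ is the fiber subgroup. An oriented edge $e$ has origin $o(e)$,
terminus $t(e)$ and reverse $\bar e$. It determines a cusp subgroup
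$P_e\le\Gamma_{o(e)}$ and a wall subgroup $A_e=P_e\times F_{o(e)}$. The gluing
identifies $A_e$ with $A_{\bar e}$. Abelian groups are written additively
where convenient. We use the words transverse, parallel and block for $\Delta$
as well.

\subsection{A finite cover}\label{sec:cover}

Let $N$ be a base, possibly a surface, with fundamental group $\Gamma$ and
cusp subgroups $P_1,\dots,P_r$. Let $\Gamma(m)$ be the quotient of $\Gamma$ by
the normal closure of the subgroups $mP_i$. Let $\widehat N$ be obtained by
attaching a cone to each boundary component of $N$. Then
$\widehat\Gamma=\pi_1(\widehat N)$ equals $\Gamma(1)$. We need three results
on Dehn filling.

\begin{theorem}\label{thm:filling}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given a finite set $S\subset\Gamma$, the set $S$ and the groups
$P_i/mP_i$ inject into $\Gamma(m)$ for all large $m$.
\item If $\Gamma$ is virtually compact special, then there is $m_0$ such that
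$\Gamma(m)$ is virtually compact special for every positive multiple $m$ of
$m_0$.
\item If all closed geodesics in the flat boundary tori of $N$ are longer than
$2\pi$, then $\widehat N$ is aspherical.
\end{enumerate}
\end{theorem}

Part (a) is a case of \cite[Theorem~1.1]{Osin}. Part (b) is a case of the
relative malnormal special quotient theorem, \cite[Theorem~15.6]{WiseBook} and
\cite[Theorem~2]{Einstein}. Part (c) follows from \cite[Theorem~2.7]{FM} in
dimension at least three, and from the Gauss--Bonnet formula for surfaces.

\begin{lemma}\label{lem:cover}
A manifold as in Theorem~B has a finite cover that is an almost irreducible
graph manifold with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\widehat N_v$ is aspherical, and every $\widehat\Gamma_v$ is
virtually compact special.
\item Every block has trivial holonomy.
\item The graph $\Delta$ has no loops. Every transverse edge joins two
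different blocks, and different transverse edges with the same origin end in
different blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ so that, for all bases and all cusp subgroups $P$, the group
$\Gamma_v(m)$ is virtually compact special, $P/mP$ injects into it, and all
nontrivial elements of $mP$ translate the boundary horosphere by more than
$2\pi$. By residual finiteness, $\Gamma_v(m)$ has a finite quotient into which
all the $P/mP$ inject. Let $\Gamma'_v$ be the kernel of the map from
$\Gamma_v$ to this quotient. Then $G'_v=\Gamma'_v\times mF_v$ is normal of
finite index in $G_v$, and $G'_v\cap A_e=mA_e$ whenever $o(e)=v$.

Thus $\pi_1(M)$ maps onto the fundamental group of a graph of finite groups,
with vertex groups $G_v/G'_v$ and edge groups $A_e/mA_e$. That group is
virtually free. The preimage of a torsion-free normal subgroup of finite index
defines a cover of $M$ whose pieces have fundamental groups $G'_v$. Its fibers
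are the groups $mF_v$, so it is again almost irreducible. The cusp subgroups
of $\Gamma'_v$ are the $\Gamma_v$-conjugates of the groups $mP$. Hence the
quotient of $\Gamma'_v$ by all of them has finite index in $\Gamma_v(m)$.
Together with Theorem~\ref{thm:filling}(c), this gives (i).

The remaining covers are pulled back from covers of $\Delta$, so they do not
change the pieces. The fundamental group of a block is a free factor of
$\pi_1(\Delta)$. Its holonomy homomorphism therefore extends to
$\pi_1(\Delta)$ with finite image. The intersection of the kernels of these
extensions gives a cover satisfying (ii).

Next collapse every block to a point. Since free groups are residually finite,
the collapsed graph has a finite cover without loops or multiple edges. Its
pullback to $\Delta$ satisfies the second sentence of (iii). That sentence and
(ii) persist in further covers, so we may finally pass to a cover of $\Delta$
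without loops.
\end{proof}

Linearity over $\R$ passes from a subgroup of finite index to the whole group,
by inducing representations. Until the end of Section~\ref{sec:matching}, we
therefore assume (i)--(iii).

\subsection{Prescribing the walls}

Let $U$ be a finite-dimensional vector space over $\Q$, with trivial group
actions.

\begin{lemma}\label{lem:cocycle}
Let $N$ be a base such that $\widehat N$ is aspherical and $\widehat\Gamma$ is
virtually compact special. Let $\chi_i:P_i\to U$ be arbitrary homomorphisms,
one for each cusp. Then there are a virtually unipotent
$\widehat\Gamma$-module $V\supset U$ and a cocycle $b:\Gamma\to V$ with
$b|_{P_i}=\chi_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\Gamma\to\widehat\Gamma$, and let $N_K$ be the
corresponding cover of $N$. The universal cover of $\widehat N$ is obtained by
coning off the boundary components of $N_K$. It is contractible, so the
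Mayer--Vietoris sequence gives $H_1(\partial N_K)\cong H_1(N_K)=K^{\rm ab}$.
Since $P_i\le K$, the group $\widehat\Gamma$ permutes these components freely,
and each maps homeomorphically to a boundary component of $N$. Therefore
\[
 K^{\rm ab}\cong\bigoplus_i\Z[\widehat\Gamma]\otimes P_i
\]
as $\widehat\Gamma$-modules. It follows that the $\chi_i$ extend to a
homomorphism $\chi:K\to U$ that is invariant under conjugation by $\Gamma$.

For every $\widehat\Gamma$-module $V$ there is a natural exact sequence
\[
 H^1(\Gamma;V)\longrightarrow\Hom(K,V)^{\widehat\Gamma}
 \longrightarrow H^2(\widehat\Gamma;V).
\]
By Proposition~C, the image of $\chi$ in $H^2(\widehat\Gamma;U)$ is killed by
an embedding of $U$ in a virtually unipotent module $V$. Then $\chi$ is the
restriction of a class in $H^1(\Gamma;V)$. Since $K$ acts trivially on $V$,
every cocycle $b$ in this class satisfies $b|_K=\chi$.
\end{proof}

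A \emph{wall system} with values in $U$ consists of homomorphisms
$f_v:F_v\to U$ and $\varphi_e=\varphi_{\bar e}:A_e\to U$ such that
$\varphi_e$ restricts to $f_v$ on $F_v$ for both endpoints $v$ of $e$.

\begin{proposition}\label{prop:central}
For every wall system there are a group $L$ of rational matrices and
homomorphisms $\theta_v:G_v\to L$ with the following properties. The group $U$
is a central subgroup of $L$ and lies in a unipotent subgroup $L_0$ of finite
index. Moreover, $\theta_v|_{F_v}=f_v$, and $\theta_v|_{A_e}=\varphi_e$
whenever $o(e)=v$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cocycle} to $N_v$, with the homomorphisms
$\varphi_e|_{P_e}$ on the glued cusps and zero on the others. This gives a
module $V_v\supset U$ and a cocycle $b_v$. Let $Q_v$ be the image of
$\Gamma_v$ in $\GL(V_v)$. Every cusp subgroup maps trivially to $Q_v$.

Let $V$ be the quotient of $\bigoplus_vV_v$ obtained by identifying the copies
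of $U$. Let $Q_v$ act on $V$ by its given action on $V_v$ and trivially on
$V_u$ for $u\ne v$. This defines a faithful action of $Q=\prod_vQ_v$ that
fixes $U$. It is virtually unipotent, since $V/U=\bigoplus_vV_v/U$. Put
$L=V\rtimes Q$, regarded as a group of affine transformations of $V$. The
translations by $U$ are central. Take $L_0=V\rtimes Q_0$, where $Q_0\le Q$ is
unipotent of finite index. Finally, put
\[
 \theta_v(\gamma,z)=\bigl(b_v(\gamma)+f_v(z),\,\bar\gamma\bigr)
 \qquad(\gamma\in\Gamma_v,\ z\in F_v),
\]
where $\bar\gamma$ is the image of $\gamma$ in $Q_v$. These are homomorphisms
with the required restrictions.
\end{proof}

Almost irreducibility provides the wall systems that we need.

\begin{lemma}\label{lem:systems}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a wall system in which every $f_v$ is injective.
\item Let $e$ be an edge with origin $v$, and put $U=P_e\otimes\Q$. There is a
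wall system in which $\varphi_e$ is the projection of $A_e=P_e\times F_v$ to
$P_e$, and $\varphi_{e'}=0$ for all other edges $e'$ with origin $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), the fibers in a block $B$ are consistently identified with one group
$F_B$. Any family of homomorphisms $f_B:F_B\to U$ extends to a wall system.
Indeed, in a parallel wall the two prescriptions coincide. In a transverse
wall they are made on subgroups with trivial intersection. In both cases they
extend to the wall subgroup because $U$ is divisible. We choose the zero
extension when both prescriptions vanish.

For (a), take $U=\bigoplus_BF_B\otimes\Q$ with the natural maps. For (b),
define $\varphi_e=\varphi_{\bar e}$ as stated. If $e$ is parallel, let all
$f_B$ be zero. If $e$ is transverse, let $B$ be the block of $t(e)$. Let $f_B$
be the restriction of $\varphi_e$ to $F_{t(e)}$, and use zero on all other
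blocks. By (iii), neither $v$ nor the terminus of another edge at $v$ lies in
$B$. In both cases $\varphi_e$ is compatible with the chosen maps, and
extending over the remaining walls as above gives $\varphi_{e'}=0$.
\end{proof}

\section{Matching restrictions and faithful representations}\label{sec:matching}

\subsection{Restriction to a central subgroup}

From now on, modules are real and finite-dimensional unless they are
explicitly constructed otherwise. Put $\fu=U\otimes\R$. A \emph{unipotent
$U$-module} is a module $E$ on which the abelian Lie algebra $\fu$ acts by
nilpotent operators, and on which $U$ acts by their exponentials.

\begin{lemma}\label{lem:match}
Let $U\le L_0\le L$ be as in Proposition~\ref{prop:central}. For every
unipotent $U$-module $E$, there are an integer $a\ge1$ and $L$-modules $X,Y$
such that $E^a\oplus X|_U\cong Y|_U$.
\end{lemma}

\begin{proof}
Put $E_j=E/\fu^jE$. Then $E_0=0$, and $E_\ell=E$ for some $\ell\ge1$. We claim
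that for each $j\ge1$ there is an $L$-module $Z_j$ with
\begin{equation}\label{eq:triangular}
 Z_j|_U\cong\bigoplus_{i=1}^jE_i^{\,a_{ij}},\qquad a_{jj}\ge1.
\end{equation}
Granting this, the triangular matrix $(a_{ij})_{i,j\le\ell}$ is invertible
over $\Q$. So a positive multiple $a$ of the last standard basis vector is a
combination of its columns with integer coefficients $c_j$. The modules
$Y=\bigoplus_{c_j>0}Z_j^{c_j}$ and $X=\bigoplus_{c_j<0}Z_j^{-c_j}$ then have
the required property.

Since $U$ is central, induction from $L_0$ to $L$ replaces the restriction to
$U$ by a multiple of itself. It is therefore enough to construct $Z_j$ for
$L_0$. Let $\fn$ be the Lie algebra of the real Zariski closure of $L_0$. It
is nilpotent and contains $\fu$ as a central subspace. Every $\fn$-module with
nilpotent action integrates to a representation of $L_0$.

Let $\gamma_i\fn$ be the lower central series, and choose $d\ge2$ with
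$\gamma_d\fn=0$. Put $\fn_i=\gamma_i\fn+\fu$ for $1\le i\le d$, and $\fn_i=0$
for $i>d$. Then $\fn_d=\fu$ and $[\fn_i,\fn_k]\subset\fn_{i+k}$. Choose an
ordered basis of $\fn$ adapted to this filtration, with the elements of $\fu$
last. Give weight $i$ to the basis elements in $\fn_i\setminus\fn_{i+1}$. In
the enveloping algebra $\cU(\fn)$, let $\cU_m$ be the span of the ordered
monomials of weight at least $m$. Reordering a product cannot decrease its
weight, so $\cU_m\cU_{m'}\subset\cU_{m+m'}$.

By the Poincar\'e--Birkhoff--Witt theorem,
\[
 I=\cU(\fn)\otimes_{\cU(\fu)}E=\bigoplus_\alpha x^\alpha\otimes E,
\]
where $x^\alpha$ runs over the ordered monomials in the basis elements outside
$\fu$. Write $|\alpha|$ for the weight of $x^\alpha$. The subspace
$I_j=\cU_{dj}(1\otimes E)$ is an $\fn$-submodule, and
\[
 I_j=\bigoplus_\alpha x^\alpha\otimes\fu^{k(\alpha)}E,\qquad
 k(\alpha)=\max\bigl(0,\,j-\lfloor|\alpha|/d\rfloor\bigr).
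\]
The quotient $Z_j=I/I_j$ is finite-dimensional. It is annihilated by
$\cU_{dj}$, so $\fn$ acts nilpotently. The central subspace $\fu$ acts only on
the second tensor factor, whence $Z_j|_U\cong\bigoplus_\alpha E_{k(\alpha)}$.
Since $k(\alpha)\le j$, with equality for $\alpha=0$, this is
\eqref{eq:triangular}.
\end{proof}

\subsection{Matching along the walls}

A \emph{matched family} consists of a $G_u$-module $W_u$ for each vertex $u$,
together with $A_e$-equivariant isomorphisms $T_e:W_{o(e)}\to W_{t(e)}$ such
that $T_{\bar e}=T_e^{-1}$. Let $\Lambda_v=\R^{\dim N_v,1}$ be the holonomy
representation of $\Gamma_v$, regarded as a $G_v$-module with kernel $F_v$.

\begin{proposition}\label{prop:matched}
For every vertex $v$ there is a matched family $(W^v_u)_u$ such that
$\Lambda_v$ is a direct summand of the $G_v$-module $W^v_v$.
\end{proposition}

\begin{proof}
Let $e$ be an edge with origin $v$. The cusp is toric, so $P_e$ acts
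unipotently on $\Lambda_v$. Taking logarithms makes $\Lambda_v$ a unipotent
module $E_e$ for $U_e=P_e\otimes\Q$. Apply Proposition~\ref{prop:central} to
the wall system of Lemma~\ref{lem:systems}(b). This gives a group $L_e$ and
homomorphisms $\theta_{e,u}:G_u\to L_e$. Lemma~\ref{lem:match} gives
$L_e$-modules with
\begin{equation}\label{eq:match}
 E_e^{\,a}\oplus X_e|_{U_e}\cong Y_e|_{U_e}.
\end{equation}
After taking multiples, we may use the same $a\ge1$ for all these edges.
Define
\[
 W^v_v=\Lambda_v^{\,a}\oplus\bigoplus_{o(e)=v}\theta_{e,v}^*X_e,
 \qquad
 W^v_u=\bigoplus_{o(e)=v}\theta_{e,u}^*Y_e\quad(u\ne v),
\]
and add trivial summands to make all dimensions equal.

On a wall not adjacent to $v$, the two restrictions coincide. Consider an edge
$e$ with origin $v$. Its terminus is not $v$, by (iii). The summands belonging
to the other edges at $v$ restrict trivially to $A_e$ on both sides. The
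remaining nontrivial summands restrict to the pullbacks, under
$A_e\to U_e$, of the two sides of \eqref{eq:match}. The total dimensions are
equal, so the two restrictions are isomorphic. Choose an isomorphism for one
orientation of each edge, and its inverse for the other.
\end{proof}

\subsection{Faithfulness}\label{sec:shear}

\begin{proof}[Proof of Theorem B]
Lemma~\ref{lem:systems}(a) and Proposition~\ref{prop:central} give
homomorphisms $G_u\to L$ that agree on the walls and are injective on the
fibers. Pulling back the defining representation of $L$, with real
coefficients, gives a matched family $(W^0_u)_u$. Form the direct sum
\[
 W_u=W^0_u\oplus\bigoplus_vW^v_u,
\]
with maps $T_e$ that respect the upper index. The group $G_u$ acts faithfully
on $W_u$, because the summand $\Lambda_u$ has kernel $F_u$ and $F_u$ acts
faithfully on $W^0_u$.

For an edge $e$ with origin $v$, let $x_e\in\Lambda_v$ be a null vector
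representing the parabolic fixed point of $P_e$. Let
$\xi_e=\langle x_e,\cdot\rangle$, using the Lorentzian form. Through a fixed
summand $\Lambda_v$ of $W^v_v$, regard these as a vector in $W_v$ and a
functional on $W_v$. Both are $A_e$-invariant. Two null vectors are orthogonal
only if they are proportional. Different edges with origin $v$ belong to
different cusps, and the stabilizer in $G_v$ of the line $\R x_e$ is $A_e$.
Hence, for edges $e,e'$ with origin $v$ and $g\in G_v$,
\begin{equation}\label{eq:detect}
 \xi_{e'}(gx_e)=0\quad\Longleftrightarrow\quad e'=e\ \text{ and }\ g\in A_e.
\end{equation}

Introduce a variable $s_e$ for each oriented edge, and one more variable
$\tau$. Put
\[
 y_e=s_ex_e+s_{\bar e}T_{\bar e}x_{\bar e},\qquad
 \eta_e=s_e\xi_e+s_{\bar e}\,\xi_{\bar e}\circ T_e.
\]
These are nonzero and $A_e$-invariant. They satisfy $T_ey_e=y_{\bar e}$ and
$\eta_{\bar e}\circ T_e=\eta_e$. Also $\eta_e(y_e)=0$: the two diagonal terms
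vanish by \eqref{eq:detect}, and the two mixed terms pair summands with the
different upper indices $o(e)$ and $t(e)$. Choose signs with
$\varepsilon_{\bar e}=-\varepsilon_e$, and define
\[
 T'_e=T_e\,(1+\varepsilon_e\tau\,y_e\otimes\eta_e)
     =T_e+\varepsilon_e\tau\,y_{\bar e}\otimes\eta_e.
\]
These maps are $A_e$-equivariant, and $T'_{\bar e}T'_e=1$.

Fix a base vertex. An element of $\pi_1(M)$ is represented by a word
$g_re_r\cdots g_1e_1g_0$, read from right to left. Here $e_1,\dots,e_r$ is a
closed edge path and each $g_i$ belongs to the appropriate vertex group
\cite[Chapter~I, \S5]{Serre}. The relations just checked show that
\[
 \rho(g_re_r\cdots g_1e_1g_0)=g_rT'_{e_r}\cdots g_1T'_{e_1}g_0
\]
defines a representation over the polynomial ring $\R[(s_e),\tau]$.

Represent a nontrivial element by a word with $r$ minimal. If $r=0$, it acts
nontrivially because the vertex group acts faithfully. Suppose that $r\ge1$.
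By minimality, $g_i\notin A_{\bar e_i}$ whenever $e_{i+1}=\bar e_i$. The
coefficient of $\tau^r$ in its image is
\[
 \pm\Bigl(\prod_{i=1}^{r-1}\eta_{e_{i+1}}(g_iy_{\bar e_i})\Bigr)\,
 (g_ry_{\bar e_r})\otimes(\eta_{e_1}\circ g_0).
\]
Since $\Delta$ has no loops, the coefficient of $s_{e_{i+1}}s_{\bar e_i}$ in
the $i$th factor of the product is $\xi_{e_{i+1}}(g_ix_{\bar e_i})$. This is
nonzero by \eqref{eq:detect}. Thus the coefficient of $\tau^r$ is nonzero, and
$\rho$ is faithful.

The coefficients of all matrix entries of $\rho$ generate a countable subfield
of $\R$. Replacing the variables by real numbers that are algebraically
independent over this subfield gives an embedding in $\GL_d(\R)$.
\end{proof}

\section{Nonlinear graph manifolds and further questions}\label{sec:nonlinear}

The obstruction comes from a Heisenberg subgroup that has a noncentral element
with a large centralizer. The trace computation below is the one behind
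Jacobson's lemma on commutators.

\begin{lemma}\label{lem:heisenberg}
Let $G$ be a linear group over some field. Suppose that $t,x,z\in G$ satisfy
$txt^{-1}=xz$, where $z$ has infinite order and commutes with $t$ and $x$.
Then, for some $m\ge1$, the normal closure of $z^m$ in the centralizer of $x$
in $G$ is nilpotent.
\end{lemma}

\begin{proof}
We may assume that the field $k$ is algebraically closed. The generalized
eigenspaces of $z$ are invariant under $t$ and $x$. On each of them the
commutator $z$ has determinant one. So the eigenvalues of $z$ are roots of
unity, and some power $z^m$ is unipotent. Since $z$ has infinite order, the
characteristic is zero. Replacing $(t,z)$ by $(t^m,z^m)$, we may assume that
$z$ is unipotent. Put $Z=\log z$.

The space $x\,k[z]$ is invariant under $\Ad t$, which acts on it as
multiplication by $z$. This action is unipotent, so it agrees with that of
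$\Ad t_u$, where $t_u$ is the unipotent part of $t$. Put $D=\log t_u$. Taking
logarithms gives $Dx-xD=xZ$, that is,
\[
 Z=x^{-1}Dx-D.
\]
Let $\mathcal A$ be the algebra of all matrices commuting with $x$. For
$S\in\mathcal A$ we obtain
\[
 \tr(ZS)=\tr(DxSx^{-1})-\tr(DS)=0.
\]
Thus $Z$ belongs to the two-sided ideal
\[
 J=\{S\in\mathcal A:\tr(SS')=0\text{ for all }S'\in\mathcal A\}.
\]
All positive powers of an element of $J$ have trace zero. Hence $J$ is a nil
ideal of a finite-dimensional algebra, and is therefore nilpotent. It follows
that $1+J$ is a nilpotent normal subgroup of $\mathcal A^\times$. It contains
$z=\exp Z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $N$ be the truncated complement of the Borromean rings, which has three
toric cusps. Take two copies of $N\times T^2$, with fundamental groups
$\Gamma\times F$ and $\Gamma'\times F'$. Let $x,z$ be a basis of $F$. Every
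isomorphism between fundamental groups of tori is induced by an affine
diffeomorphism, so we may glue as follows.
\begin{itemize}
\item Glue the first two boundary tori of the first piece to each other,
preserving $F$ and sending $x$ to $xz$ and $z$ to $z$.
\item Glue the first two boundary tori of the second piece to each other by
any affine map.
\item Glue the two remaining tori, sending $x$ to a basis element of $F'$ and
$z$ to a basis element of the third cusp subgroup of $\Gamma'$.
\end{itemize}
The result is a closed graph manifold $M$ of dimension five.

The stable letter $t$ of the first gluing satisfies $txt^{-1}=xz$ and
$tzt^{-1}=z$. By the third gluing, $\Gamma'$ centralizes $x$ and contains $z$.
For every $m\ge1$, the normal closure of $z^m$ in $\Gamma'$ is a nontrivial
normal subgroup of a hyperbolic lattice. It therefore contains a nonabelian
free group. By Lemma~\ref{lem:heisenberg}, $\pi_1(M)$ is not linear over any
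field.

Residual finiteness follows by the usual filling argument. For all large
multiples $m$ of the integer $m_0$ in Theorem~\ref{thm:filling}(b), the group
$\pi_1(M)$ maps onto the fundamental group $G(m)$ of a graph of groups with
vertex groups $\Gamma_v(m)\times F_v/mF_v$ and edge groups $A_e/mA_e$. The
vertex groups are residually finite and the edge groups are finite, so $G(m)$
is residually finite. By Theorem~\ref{thm:filling}(a), any given nontrivial
element of a vertex group survives for large $m$. An element
$g\in G_v\setminus A_e$ has a nontrivial commutator with every nontrivial
element of $P_e$. Hence, for large $m$, its image lies outside the abelian
group $A_e/mA_e$. A given reduced word thus remains reduced, and so
nontrivial, in some $G(m)$.

For $n>5$, use the graph manifold $M\times T^{n-5}$.
\end{proof}

Theorem~A settles the linearity question for general graph manifolds. For
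irreducible ones, Theorem~B shows that a counterexample would have to involve
a nonuniform real hyperbolic lattice that is not virtually compact special. We
have not decided the following case:
\begin{quote}
Is the fundamental group of every affine twisted double of a hyperbolic
manifold with toric cusps linear, when the dimension is at least four?
\end{quote}
There is also a gap between the two theorems when the bases are
three-dimensional. The examples of Theorem~A combine infinite holonomy with a
wall that is neither transverse nor parallel, while Theorem~B excludes both
features. Our arguments do not determine whether either feature alone can
obstruct linearity.

\end{document}
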